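# A sharp functional central limit theorem for the excursion set volumes of quasi-associated random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central limit theorem (CLT), uniform in the level, is proved for the excursion set volumes of stationary quasi-associated random fields on $\mathbb R^d$ and $\mathbb Z^d$ with a bounded marginal density. The covariance function need only have a non-increasing radial majorant whose square root is integrable. For every majorant without this property, an associated field is constructed for which the CLT fails at a single level. A uniform tail bound is also obtained. Empirical processes of associated sequences and shot noise fields are treated as special cases.

**Keywords:** association; empirical process; excursion sets; functional central limit theorem; random fields

## 1. Introduction

The volume of the region where a random surface exceeds a given level is one of its most accessible geometric characteristics; see the survey [17]. Suppose, for example, that a grey-scale image is to be compared with a stationary model. One can threshold the image and compare the resulting area with its expected value. To use all thresholds at once, one needs a limit theorem that is uniform in the level, preferably under a hypothesis that can be read off from the covariance function.

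Bulinski, Spodarev and Timmermann [5] proved the CLT at finitely many levels for quasi-associated fields with a bounded marginal density and covariance $O(\|t\|^{-\alpha})$, $\alpha>3d$. Functional versions are due to Meschenmoser and Shashkin [13] for associated fields and to Demichev [7] for quasi-associated ones.

On $\mathbb Z$, the functional problem is the invariance principle for the empirical process. For associated sequences it was established by Yu [19]. The decay condition was relaxed by Shao and Yu [16] and then by Louhichi [12], who required $\alpha>4$. Demichev [8] reached $\alpha>(5+\sqrt{17})/4$ under the extra assumption that the variables are pairwise stochastically increasing in each other. For finitely many levels, the closest earlier work is Demichev's optimal estimate [6] for the covariance of two indicators, which we discuss in Section 5.

We determine the exact condition. Let the covariance be bounded in absolute value by $\rho(\|t\|)$, where $\rho$ is non-increasing. If
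$$\int_0^\infty r^{d-1}\sqrt{\rho(r)}\,dr<\infty, \tag{1}$$
then the normalized excursion volumes converge in law, in the supremum norm over all levels, to a continuous Gaussian process (Theorem 2). This holds along arbitrary Van Hove sequences. If (1) fails, there is an associated field obeying the same covariance bound whose normalized excursion volume at one level diverges in probability (Theorem 3). On the power scale, $\alpha>3d$ in [5] is thus replaced by $\alpha>2d$, and $\alpha>4$ in [12] by $\alpha>2$. Neither exponent can be lowered.

As in [5], indicators are approximated by Lipschitz functions. We use all scales of approximation simultaneously, through the Faber–Schauder tent functions. The other borrowed tools are Newman's comparison of characteristic functions [14], the truncation of Fuk and Nagaev [10], and Billingsley's bisection argument [2]. The new ingredients are the variance estimates of Lemmas 3 and 4 and the chaining in Proposition 1. Rates of convergence and moving levels are not considered.

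Section 2 fixes the terminology. Section 3 contains the limit theorem and its special cases, and Section 4 shows that (1) is necessary. A discussion and some open problems close the paper.

## 2. Preliminaries

Throughout, $T$ is $\mathbb R^d$ with Lebesgue measure $\nu$, or $\mathbb Z^d$ with counting measure $\nu$. We write $dt$ for $\nu(dt)$ and $\|\cdot\|$ for the supremum norm. Fields on $\mathbb R^d$ are jointly measurable. Sets over which a field is integrated are bounded and measurable.

### 2.1. Dependence concepts

For a finite $V\subset T$, put $X_V=(X(t),t\in V)$. Lipschitz constants on $\mathbb R^n$ refer to the $\ell^1$-norm.

**Definition 1.** A square-integrable field $X=\{X(t),t\in T\}$ is *quasi-associated* if
$$|\mathsf{cov}(f(X_V),g(X_{V'}))|\le \mathsf{Lip}(f)\,\mathsf{Lip}(g)\sum_{s\in V}\sum_{t\in V'}|\mathsf{cov}(X(s),X(t))|$$
whenever $V,V'$ are finite and disjoint and $f,g$ are Lipschitz.

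A field is *associated* if $\mathsf{cov}(f(X_V),g(X_{V'}))\ge0$ for all finite $V,V'$ and all bounded, coordinatewise non-decreasing $f,g$. Requiring this only for disjoint $V,V'$ defines *positive association*. The opposite inequality for disjoint sets defines *negative association*. For square-integrable fields, each of these properties implies quasi-association [3].

### 2.2. Excursion sets

The *excursion set* of $X$ in $A$ over the level $u$ is $\{t\in A:X(t)\ge u\}$. For stationary $X$ and $\nu(A)>0$, its normalized volume is
$$G_A(u)=\frac{\nu\{t\in A:X(t)\ge u\}-\nu(A)\,\mathsf P(X(0)\ge u)}{\sqrt{\nu(A)}},\qquad u\in\mathbb R .$$

Weak convergence in the space $\ell^\infty$ of bounded functions is understood as in [18]. We use the following criterion ([18], Theorems 1.5.4 and 1.5.6, Example 1.5.10). Bounded processes converge weakly to a tight limit if both of the following hold:

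- their finite-dimensional distributions converge;
- for each $\varepsilon>0$, the index set has a finite partition such that the largest oscillation over its cells eventually exceeds $\varepsilon$ with probability less than $\varepsilon$.

A tight Gaussian limit has paths that are uniformly continuous in its $L^2$-semimetric.

### 2.3. Growing sets

For $\ell\in\{1,2,4,\dots\}$, let $\mathcal Q(\ell)$ be the partition of $T$ into the cubes $(\ell z+[0,\ell)^d)\cap T$, $z\in\mathbb Z^d$. Two cubes are *neighbours* if their indices satisfy $\|z-z'\|\le1$. Points of non-neighbouring cubes are more than $\ell$ apart. Let $W^\ell$ be the union of the cubes of $\mathcal Q(\ell)$ contained in $W$.

**Definition 2.** Sets $W_n\subset T$ *grow regularly* if $\nu(W_n)\to\infty$ and $\nu(W_n^\ell)/\nu(W_n)\to1$ for every $\ell$.

The Van Hove sequences of [5] have this property, because a cube meeting both $W_n$ and its complement lies within distance $\ell\sqrt d$ of $\partial W_n$. So do the cubes $[0,n)^d\cap T$.

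## 3. Functional central limit theorem

Let $\rho:[0,\infty)\to[0,\infty)$ be non-increasing. We consider the following condition.

**(A$_\rho$)** The field $X$ is strictly stationary and quasi-associated, $X(0)$ has a density bounded by some $a$, and $|\mathsf{cov}(X(0),X(t))|\le\rho(\|t\|)$ for all $t\in T$.

In Sections 3.1–3.3 we assume (A$_\rho$) and (1). The positive constants $C,c$ depend only on $d,a,\rho$ and may change from line to line.

Let $F$ be the distribution function of $X(0)$ and put $U(t)=F(X(t))$. Then $U(t)$ is uniform on $[0,1]$. After replacing $\rho$ by $a^2\rho$, we have, for disjoint finite $V,V'$,
$$|\mathsf{cov}(f(U_V),g(U_{V'}))|\le \mathsf{Lip}(f)\,\mathsf{Lip}(g)\sum_{s\in V}\sum_{t\in V'}\rho(\|s-t\|). \tag{2}$$
For a bounded Borel function $f$ on $[0,1]$, set
$$M_A(f)=\int_Af(U(t))\,dt,\qquad S_A(f)=M_A(f)-\mathsf EM_A(f),\qquad v(f)=\sup_{A}\frac{\mathsf{var}\,S_A(f)}{\nu(A)} .$$
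The functional $\sqrt v$ satisfies the triangle inequality. Let $v_\ell(f)$ be the same supremum over sets contained in one cube of $\mathcal Q(\ell)$.

Put $h_u(x)=\mathbb I\{x\ge u\}$. We have $\mathbb I\{X(t)\ge u\}=h_{F(u)}(U(t))$ for all $u$, unless $X(t)$ lies in one of the countably many maximal closed intervals of constancy of $F$. That event has probability zero. By Fubini's theorem, almost surely
$$G_A(u)=S_A(h_{F(u)})/\sqrt{\nu(A)}\quad\text{for all }u\in\mathbb R. \tag{3}$$

### 3.1. Variance estimates

Call a finite family $(f_i)$ of functions on $[0,1]$ *$m$-Lipschitz* if $\sum_i|f_i(x)-f_i(x')|\le m|x-x'|$ for all $x,x'$. The first lemma shows that such a family obeys the same covariance bound as a single function.

**Lemma 1.** *Let $(f_i)$ be $m$-Lipschitz and $(g_i)$ be $m'$-Lipschitz.*

(i) *For $s\ne t$, one has $\sum_i|\mathsf{cov}(f_i(U(s)),g_i(U(t)))|\le mm'\rho(\|s-t\|)$.*

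(ii) *Let disjoint sets $A,A'$ be partitioned into $A_1,\dots,A_p$ and $A'_1,\dots,A'_q$. Put*
$$Y_i=\Psi_i(M_{A_1}(f_i),\dots,M_{A_p}(f_i)),\qquad Y'_i=\Psi'_i(M_{A'_1}(g_i),\dots,M_{A'_q}(g_i)),$$
*where $\Psi_i,\Psi_i'$ are real functions with Lipschitz constants at most $1$. Then*
$$\sum_i|\mathsf{cov}(Y_i,Y'_i)|\le mm'\int_A\int_{A'}\rho(\|s-t\|)\,dt\,ds .$$

*Proof.* Let $\sigma_i$ be the sign of $\mathsf{cov}(Y_i,Y_i')$. The sum in (ii) is the average, over all choices of $\varepsilon_i=\pm1$, of
$$\mathsf{cov}\Big(\sum_i\varepsilon_i\sigma_iY_i,\ \sum_i\varepsilon_iY'_i\Big).$$
On $\mathbb Z^d$, the two arguments are functions of $U_A$ and $U_{A'}$ with Lipschitz constants at most $m$ and $m'$, so (2) applies. The same argument proves (i) for either index set.

On $\mathbb R^d$, replace the integrals in $Y_i$ and $Y_i'$ by Riemann sums over the grids $n^{-1}(\mathbb Z^d+w)$ and $n^{-1}(\mathbb Z^d+w')$, respectively. Apply the discrete argument and average over $w,w'\in[0,1]^d$. The resulting bound is exactly the stated double integral.

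The shifted Riemann sums of any integrable function converge to its integral in $L^1(dw)$. Indeed, this is clear for continuous functions of compact support, and the summation map is a contraction from $L^1(\mathbb R^d)$ to $L^1(dw)$. Our sums are uniformly bounded, so we may let $n\to\infty$. ∎

Split $A$ along $\mathcal Q(\ell)$ and apply the Cauchy–Schwarz inequality to pairs of neighbouring cubes. This gives
$$\frac{|\mathsf{cov}(S_A(f),S_A(g))|}{\nu(A)}\le3^d\sqrt{v_\ell(f)v_\ell(g)}+\int_{\|t\|\ge\ell}|\mathsf{cov}(f(U(0)),g(U(t)))|\,dt . \tag{4}$$
The integral is at most $\mathsf{Lip}(f)\mathsf{Lip}(g)\theta(\ell)$, where $\theta(\ell)=\int_{\|t\|\ge\ell}\rho(\|t\|)\,dt$.

**Lemma 2.** *There are numbers $e_k>0$, $k\ge0$, and powers of two $1\le L_0\le L_1\le\cdots$ such that*
$$\sum_ke_k<\infty,\qquad e_j\le2^{|j-k|/10}e_k,\qquad 4^ke_k\le L_k^d\le2^d4^ke_k,\qquad\rho(L_k)\le16^{-k}.$$
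*Moreover, $\theta(L_k)\le C4^{-k}e_k$, and $\ell^d\theta(\ell)\to0$ as $\ell\to\infty$.*

*Proof.* Let $r_k$ be the least positive integer with $\rho(r_k)\le16^{-k}$. If $0\le r<r_k-1$, then $4^{-k}<\sqrt{\rho(r)}$. Hence
$$\sum_k4^{-k}(r_k-1)^d\le\frac{4d}3\int_0^\infty r^{d-1}\sqrt{\rho(r)}\,dr<\infty .$$
Put $e_k=\sum_{j\ge0}2^{-|j-k|/10}4^{-j}r_j^d$. The first two assertions follow. The sequence $4^ke_k$ increases to infinity and is at least $r_k^d$. Let $L_k$ be the least power of two with $L_k^d\ge4^ke_k$. This gives the next two assertions. Finally,
$$\theta(L_k)\le\sum_{j\ge k}16^{-j}(2L_{j+1})^d\le C4^{-k}e_k,$$
and therefore $\ell^d\theta(\ell)\le Ce_k^2$ for $L_k\le\ell<L_{k+1}$. ∎

Let $\mathcal F_k$ be the class of functions $f:[0,1]\to[0,1]$ that satisfy $\mathsf{Lip}(f)\le2^k$ and vanish outside an interval of length $3\cdot2^{-k}$.

**Lemma 3.** *For $f\in\mathcal F_k$ and $0\le j\le k$,*
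$$v(f)\le Ce_k,\qquad v_{L_j}(f)\le Ce_k2^{-(k-j)/2}.$$

*Proof.* We use induction on $k$. Assume that $v(b)\le Re_i$ for all $b\in\mathcal F_i$ and $0\le i<k$. The number $R\ge1$ will be chosen at the end, and the constants below do not depend on it.

Let $0\le l<k$, and let $D,D'$ be subsets of two non-neighbouring cubes of $\mathcal Q(L_l)$. Let $n$ be the least integer with $2^n\ge4R^{4/5}2^{2(k-l)/5}$. Put $i=l-n$ and $y=6L_l^d2^{-i}$. Since $f\ge0$,
$$M_D(f)M_{D'}(f)\le yM_D(f)+yM_{D'}(f)+(M_D(f)-y)_+(M_{D'}(f)-y)_+ . \tag{5}$$
The first two terms have total expectation at most
$$3y2^{-k}(\nu(D)+\nu(D'))\le Ce_l2^{n-(k-l)}(\nu(D)+\nu(D')).$$

If $i<0$, the last term in (5) vanishes. Otherwise $0\le i\le k-2$, so there is a trapezoidal function $b\in\mathcal F_i$ with $b\ge f$. We have $\mathsf EM_D(b)\le y/2$ and $(x-y/2)_+\le x^2/(2y)$ for all real $x$. Thus
$$\mathsf E(M_D(b)-y)_+\le\nu(D)Re_i/(2y),$$
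and likewise for $D'$. Replace $f$ by $b$ in the last term of (5) and apply Lemma 1(ii). The expectation of that term is at most
$$\nu(D)\nu(D')\big(4^i16^{-l}+R^2e_i^2y^{-2}\big)\le C\nu(D)R^2e_l2^{-3n/2}.$$
Here we used $\nu(D')\le L_l^d$, $e_i\le2^{n/10}e_l$ and the bounds on $L_l^d$. The choice of $n$ and the inequality $e_l\le2^{(k-l)/10}e_k$ now yield
$$\mathsf EM_D(f)M_{D'}(f)\le CR^{4/5}e_k2^{-(k-l)/2}(\nu(D)+\nu(D')). \tag{6}$$

Let $A$ lie in one cube of $\mathcal Q(L_j)$. Write $\mathsf EM_A(f)^2$ as the integral of a non-negative function over pairs $(s,t)\in A^2$. Pairs lying in neighbouring cubes of $\mathcal Q(L_0)$ contribute at most $C\nu(A)2^{-k}\le C\nu(A)e_k2^{-k/2}$.

For any other pair, there is an $l<j$ such that the cubes of $\mathcal Q(L_l)$ containing $s$ and $t$ are not neighbours, while those of $\mathcal Q(L_{l+1})$ are. Each cube of $\mathcal Q(L_l)$ has at most $(3L_{l+1}/L_l)^d\le C$ partners of this kind. Summing (6) over these pairs of cubes and over $l<j$, we get
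$$v_{L_j}(f)\le CR^{4/5}e_k2^{-(k-j)/2}.$$
By (4), $v(f)\le3^dv_{L_k}(f)+4^k\theta(L_k)\le C_*R^{4/5}e_k$, where $C_*\ge1$ depends on neither $k$ nor $R$. The choice $R=C_*^5$ closes the induction. For $k=0$ no inductive hypothesis was used. ∎

Let $\mathcal D_k$ be the partition of $[0,1]$ into the intervals $[i2^{-k},(i+1)2^{-k})$, the last one being closed. We call $k$ the *rank* of these intervals, and write $I_k(u)$ for the one containing $u$. For an interval $I$ of length $2^{-k}$, define
$$h_I=2^k\int_Ih_u\,du,\qquad\varphi_I(x)=2^k\,\mathsf{dist}(x,\mathbb R\setminus I),\qquad b_I(x)=(1-2^k\,\mathsf{dist}(x,I))_+ .$$
If $J$ is the left or right half of $I$, then
$$h_J-h_I=\pm\varphi_I . \tag{7}$$
The families $(\varphi_I)_{I\in\mathcal D_k}$ and $(b_I)_{I\in\mathcal D_k}$ lie in $\mathcal F_k$ and are $2^{k+1}$-Lipschitz.

**Lemma 4.** *There are weights $\mu(I)\ge0$ on the dyadic intervals, with finite total sum, such that*
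$$v(b_I)^{12}\le\mu(I),\qquad v\Big(\sum_{I\in P}\pm\varphi_I\Big)^{12}\le\sum_{I\in P}\mu(I).$$
*Here the signs are arbitrary, and $P$ is any finite collection with at most one interval of each rank.*

*Proof.* For $I\in\mathcal D_k$, put $x_I=\max\{v(\varphi_I),v(b_I)\}/e_k$. By Lemma 3, $x_I\le C$. Let $0\le r\le k$. Apply (4) with $\ell=L_{k-r}$, together with Lemmas 3 and 1(i). This gives $x_I\le C_02^{-r/2}+z_I$, where $z_I\ge0$ and
$$\sum_{I\in\mathcal D_k}z_I\le C4^k\theta(L_{k-r})/e_k\le C2^{2.1r}.$$
Hence at most $C2^{2.6r}$ intervals of rank $k$ satisfy $x_I>2C_02^{-r/2}$. For $r>k$ the same bound is trivial. It follows that
$$\sum_{I\in\mathcal D_k}x_I^6\le C\sum_{r\ge0}2^{2.6r}2^{-3r}\le C. \tag{8}$$

Next let $J\in\mathcal D_j$ and $I\in\mathcal D_k$, with $r=k-j\ge0$. Apply (4) with $\ell=L_l$, where $l=k-\lfloor r/4\rfloor$. Since $e_l^2\le2^{r/10}e_je_k$, Lemmas 2 and 3 give
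$$\frac{|\mathsf{cov}(S_A(\varphi_J),S_A(\varphi_I))|}{\nu(A)}\le C\sqrt{e_je_k}\,2^{-r/16}+Ce_l2^{j+k-2l}\le C\sqrt{e_je_k}\,2^{-r/16}.$$
The left side is also at most $\sqrt{e_je_kx_Jx_I}$. Taking the geometric mean of the two bounds gives $C\sqrt{e_je_k}\,(x_Jx_I)^{1/4}2^{-r/32}$.

Write $k(I)$ for the rank of $I$. Sum the last bound over pairs from $P$ and use Hölder's inequality:
$$v\Big(\sum_{I\in P}\pm\varphi_I\Big)\le C\sum_{I\in P}e_{k(I)}x_I^{1/2}\le C\Big(\sum_{I\in P}e_{k(I)}x_I^6\Big)^{1/12}.$$
Also $v(b_I)^{12}\le Ce_{k(I)}x_I^6$. So we may take $\mu(I)=Ce_{k(I)}x_I^6$ with $C$ large enough. These weights are summable by (8). ∎

Let $\mu_j$ be the total weight of the intervals of rank at least $j$, so that $\mu_j\to0$. As $k\to\infty$, the functions $h_{I_k(u)}$ converge boundedly to $h_u$ outside the point $u$. Hence (7) and Lemma 4 imply
$$v(h_u-h_{I_j(u)})\le\mu_j^{1/12},\qquad u\in[0,1]. \tag{9}$$

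### 3.2. A maximal inequality

We need an inequality of Fuk–Nagaev type in which the dependence error does not grow with the size of the family.

**Lemma 5.** *For an $m$-Lipschitz family $(f_i)$, a set $A$, a power of two $\ell\ge1$ and $y>0$,*
$$\mathsf P\big(\max_i|S_A(f_i)|>y\big)\le\sum_{B\in\mathcal Q(\ell)}\mathsf P\big(\max_i|S_{A\cap B}(f_i)|>cy\big)+C\sum_i\Big(\frac{\nu(A)v(f_i)}{y^2}\Big)^{24}+\frac{Cm^2\nu(A)\theta(\ell)}{y^2}.$$

*Proof.* Put $z=2^{-d}y$ and $\delta=z/192$; this $\delta$ is the threshold $cy$. Let $Y_{B,i}$ be the point of $[-\delta,\delta]$ nearest to $S_{A\cap B}(f_i)$. Divide the cubes into $2^d$ classes according to the parities of their indices. Distinct cubes of one class are not neighbours.

Outside the events in the first sum, $S_A(f_i)=\sum_BY_{B,i}$ for all $i$. It therefore suffices to bound $\sum_i\mathsf P(|Z_i|>z)$, where $Z_i$ is the sum of $Y_{B,i}$ over one class. Let $Z_i'$ be a sum of independent variables with the same laws as these summands.

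Order the cubes of the class that meet $A$. Telescoping as in [14], with the covariance extended bilinearly to complex variables, gives
$$\sum_i\big|\mathsf E\mathrm e^{\mathrm i\xi Z_i}-\mathsf E\mathrm e^{\mathrm i\xi Z'_i}\big|\le\sum_B\sum_i\Big|\mathsf{cov}\Big(\mathrm e^{\mathrm i\xi Y_{B,i}},\prod_{B'<B}\mathrm e^{\mathrm i\xi Y_{B',i}}\Big)\Big|\le4\xi^2m^2\nu(A)\theta(\ell).$$
The last step is Lemma 1(ii), applied to real and imaginary parts. Fix a smooth $\psi$ with $\mathbb I_{[-1/2,1/2]}\le\psi\le\mathbb I_{[-1,1]}$. Since $\int\xi^2|\hat\psi(\xi)|\,d\xi<\infty$, Fourier inversion yields
$$\sum_i\mathsf P(|Z_i|>z)\le\sum_i\big(1-\mathsf E\psi(Z_i/z)\big)\le\sum_i\mathsf P(|Z_i'|>z/2)+\frac{Cm^2\nu(A)\theta(\ell)}{z^2}.$$

Put $s_i=\nu(A)v(f_i)$. Then $\mathsf{var}\,Z_i'\le s_i$ and
$$|\mathsf EZ_i'|\le\sum_B\mathsf E(|S_{A\cap B}(f_i)|-\delta)_+\le s_i/(4\delta).$$
Consider a sum of independent centred variables, each bounded by $b$ in absolute value, with total variance at most $s$. By Bennett's inequality [1], it exceeds $x$ with probability at most $(\mathrm es/(bx))^{x/b}$. If $s_i\le\delta z$, we take $b=2\delta$ and $x=z/4$ and obtain
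$$\mathsf P(|Z_i'|>z/2)\le2\big(2\mathrm es_i/(\delta z)\big)^{24}.$$
If $s_i>\delta z$, this bound is trivial. ∎

The next lemma is a variant of Theorem 12.2 in [2].

**Lemma 6.** *Let $w_1,\dots,w_n\ge0$ have sum $w$. Suppose that*
$$\mathsf P(|Z_j-Z_i|>\tau)\le\tau^{-48}(w_{i+1}+\dots+w_j)^2$$
*for $0\le i<j\le n$ and $0<\tau\le1$. Then $\mathsf P(\max_j|Z_j-Z_0|>\tau)\le C\tau^{-48}w^2$ for $0<\tau\le1$.*

*Proof.* Define $\eta\in(0,1)$ by $(1-\eta)^{-48}=2$, and let $C=4\eta^{-48}$. We use induction on $n$, the case $n=0$ being trivial. Choose $p$ with $\sum_{i<p}w_i\le w/2$ and $\sum_{i>p}w_i\le w/2$. The event in question implies at least one of
$$\max_{j<p}|Z_j-Z_0|>\tau,\qquad|Z_p-Z_0|>\eta\tau,\qquad\max_{j\ge p}|Z_j-Z_p|>(1-\eta)\tau .$$
Their probabilities add up to at most $\tau^{-48}w^2(C/4+\eta^{-48}+C/2)=C\tau^{-48}w^2$. ∎

Put
$$\Delta(A)=\sup_{u\in\mathbb R}|S_A(h_u)|,\qquad\Delta_j(A)=\sup_{u\in[0,1]}|S_A(h_u-h_{I_j(u)})|,$$
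$$H(N)=\sup\Big\{\lambda^4\,\mathsf P\big(\Delta(A)>\lambda\sqrt{\nu(A)}\big):\lambda>0,\ 0<\nu(A)\le N\Big\}.$$
Since $\Delta(A)\le\nu(A)$, we have $H(N)\le N^2$.

**Proposition 1.** *Let $N=\nu(A)>0$, $\lambda>0$ and $0<\beta<1$. Let $K$ be the least integer with $2^K\ge4\sqrt N/\lambda$. Assume that $0\le j<K$ and $\beta N2^{-3K/2}\ge1$. For $0\le k\le K$, let $\ell_k$ be the largest power of two with $\ell_k^d\le\beta N2^{-3(K-k)/2}$. Set*
$$\gamma=\lambda^{-4}\Big(\beta H(N)+\beta^{-1}\sup_{\ell\ge\ell_0}\ell^d\theta(\ell)\Big).$$
*Then*
$$\mathsf P\big(\Delta_j(A)>4\lambda\sqrt N\big)\le C(\lambda^{-48}\mu_j^2+\gamma), \tag{10}$$
$$\mathsf P\big(\Delta(A)>5\lambda\sqrt N\big)\le C(\lambda^{-48}+\gamma). \tag{11}$$

*Proof.* Write $y=\lambda\sqrt N$ and $\pi=\lambda^{-48}\mu_j^2+\gamma$.

*Step 1: one family.* Let $0\le k\le K$. Let $(f_i)$ be a $2^{k+2}$-Lipschitz family such that $|S_D(f_i)|\le4\Delta(D)$ for every set $D$. We claim that, for $0<\tau\le1$,
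$$\mathsf P\big(\max_i|S_A(f_i)|>\tau y\big)\le C\tau^{-48}\Big(\lambda^{-48}\sum_iv(f_i)^{24}+\gamma2^{-(K-k)/2}\Big). \tag{12}$$
Apply Lemma 5 with $\ell=\ell_k$ and threshold $\tau y$. Its first term is at most
$$C(\tau y)^{-4}H(N)\sum_B\nu(A\cap B)^2\le C(\tau y)^{-4}H(N)N\ell_k^d\le C\tau^{-4}\gamma2^{-3(K-k)/2}.$$
Its third term is at most $C\tau^{-2}\gamma2^{-(K-k)/2}$, because $4^K\le64N\lambda^{-2}$ and $\ell_k^d\ge2^{-d}\beta N2^{-3(K-k)/2}$. This proves (12).

Every function to which we apply (12) is a signed sum of at most four functions $h_I$. For $\varphi_I$ this follows from (7), and $b_I=h_{I-2^{-k}}-h_{I+2^{-k}}$ for $I\in\mathcal D_k$. Since $|S_D(h_I)|\le\Delta(D)$, the required domination always holds.

*Step 2: decomposition.* In each $\mathcal D_k$ with $j\le k<K$, mark $\lfloor2^{(K-k)/8}\rfloor$ intervals of largest weight, or all intervals if there are fewer. An unmarked interval of rank $k$ then has $\mu(I)\le\mu_j2^{-(K-k)/8}$.

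Let $\mathcal H$ consist of the dyadic intervals of rank at least $j$ that contain a marked interval. It has at most $C2^{(K-k)/8}$ members of rank $k$. For $u\in[0,1]$, let $\kappa\in[j,K]$ be the first rank with $I_\kappa(u)\notin\mathcal H$. By (7),
$$h_u-h_{I_j(u)}=\big(h_{I_\kappa(u)}-h_{I_j(u)}\big)+\sum_{\kappa\le k<K}\pm\varphi_{I_k(u)}+\big(h_u-h_{I_K(u)}\big). \tag{13}$$
All intervals in the middle sum are unmarked.

*Step 3: the last term.* For $I=I_K(u)$, the function $|h_u-h_I|$ is at most $b_I$ and has integral at most $2^{-K}$. Thus
$$|S_A(h_u-h_I)|\le S_A(b_I)+4N2^{-K}\le S_A(b_I)+y .$$
By (12) and Lemma 4, $\max_{I\in\mathcal D_K}|S_A(b_I)|\le y$ outside an event of probability at most $C\pi$.

*Step 4: the middle term.* Put $\tau_k=c2^{-(K-k)/768}$, with $c$ so small that $\sum_{k<K}\tau_k\le1$. Apply (12) with $\tau=\tau_k$ to the functions $\varphi_I$, where $I\in\mathcal D_k$ is unmarked. Then sum over $k$. The middle term of (13) contributes at most $y$, for all $u$ simultaneously, outside an event of probability at most
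$$C\sum_{k<K}2^{(K-k)/16}\big(\lambda^{-48}\mu_j^22^{-(K-k)/8}+\gamma2^{-(K-k)/2}\big)\le C\pi .$$

*Step 5: the first term.* Join each $I\in\mathcal H$ to its two halves, and identify all intervals of rank $j$ with a single root. This produces a finite tree that has every $I_\kappa(u)$ as a vertex. For a vertex $J$, put $g_J=h_J-h_{J^*}$, where $J^*\in\mathcal D_j$ contains $J$. At the root, $g_J=0$.

Give each of the two edges from $I\in\mathcal H\cap\mathcal D_k$ to its halves the rank $k$ and the length
$$\lambda^{-24}\mu(I)+\gamma^{1/2}2^{-(K-k)/4}.$$
The bound on the size of $\mathcal H\cap\mathcal D_k$ shows that the total length of the tree is at most $C\sqrt\pi$.

The path between two distinct vertices $J,J'$ splits into two parts, each with at most one edge of each rank. Along each edge, $g$ changes by the corresponding $\pm\varphi_I$. If $k$ is the largest rank of an edge of the path, then $\mathsf{Lip}(g_J-g_{J'})\le2^{k+2}$. Lemma 4 and (12) therefore give
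$$\mathsf P\big(|S_A(g_J-g_{J'})|>\tau y\big)\le C\tau^{-48}(\text{length of the path})^2,\qquad0<\tau\le1.$$

Take a walk $J_0,J_1,\dots$ that starts at the root and traverses every edge exactly twice. Each stretch of the walk covers the path between its endpoints. Hence Lemma 6 applies to $Z_n=S_A(g_{J_n})/y$, with $w_n$ a constant multiple of the length of the $n$th edge. It yields $\mathsf P(\max_J|S_A(g_J)|>y)\le C\pi$.

Steps 3–5 prove (10). Finally, $\Delta(A)\le\Delta_0(A)+|S_A(h_{[0,1]})|$ and $h_{[0,1]}\in\mathcal F_0$. So (11) follows from (10) with $j=0$ and (12) with $k=0$. ∎

**Theorem 1.** *Assume* (A$_\rho$) *and* (1). *For every bounded measurable $A\subset T$ with $\nu(A)>0$ and every $\lambda>0$,*
$$\mathsf P\Big(\sup_{u\in\mathbb R}|G_A(u)|>\lambda\Big)\le C\lambda^{-4}.$$

*Proof.* By (3), we have to show that $H$ is bounded. Let $0<\nu(A)\le N$, and consider $\lambda^4\mathsf P(\Delta(A)>\lambda\sqrt{\nu(A)})$. This quantity is at most $5^4$ if $\lambda\le5$, and it vanishes if $\lambda\ge\sqrt{\nu(A)}$. It is at most $N_0^2$ if $\nu(A)\le N_0:=8^6\beta^{-4}$.

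In the remaining case, apply Proposition 1 with $\lambda/5$ in place of $\lambda$. Its assumptions hold because $4\le2^K\le8\sqrt{\nu(A)}$ and $\nu(A)>N_0$. Since $H$ is non-decreasing and $\ell^d\theta(\ell)$ is bounded, (11) gives
$$H(N)\le\max\big\{5^4,\ N_0^2,\ C_1(1+\beta^{-1}+\beta H(N))\big\},$$
where $C_1\ge1$ depends on neither $\beta$ nor $N$. Take $\beta=1/(2C_1)$ and use $H(N)<\infty$. ∎

### 3.3. Quasi-associated random fields

Write $\chi_t(u,u')=\mathsf{cov}(\mathbb I\{X(0)\ge u\},\mathbb I\{X(t)\ge u'\})$. The following is our main result.

**Theorem 2.** *Assume* (A$_\rho$) *and* (1), *and let $W_n\subset T$ grow regularly. Then $G_{W_n}$ converges weakly in $\ell^\infty(\mathbb R)$ to a tight centred Gaussian process $G$ with continuous paths and covariance*
$$\Gamma(u,u')=\lim_{L\to\infty,\ L\in\mathbb N}\int_T\prod_{i=1}^d\Big(1-\frac{|t_i|}L\Big)_+\chi_t(u,u')\,dt . \tag{14}$$

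*Proof.* By (3), it suffices to treat the processes $S_{W_n}(h_u)/\sqrt{\nu(W_n)}$, $u\in[0,1]$.

*Step 1: Lipschitz functions.* For Lipschitz $f$,
$$\frac{S_{W_n}(f)}{\sqrt{\nu(W_n)}}\xrightarrow{d}\mathcal N(0,\sigma^2(f)),\qquad\sigma^2(f)=\int_T\mathsf{cov}(f(U(0)),f(U(t)))\,dt . \tag{15}$$
Statements of this kind are known ([4], Theorem 3.1.12; [11]). We include the short argument.

Fix $\ell$ and $B\in\mathcal Q(\ell)$. Since $v(f)<\infty$, we may replace $S_{W_n}(f)$ by $S_{W_n^\ell}(f)$. By telescoping and Lemma 1, making the cubes of $W_n^\ell$ independent changes the characteristic function of the normalized sum at $\xi$ by at most
$$4\xi^2\mathsf{Lip}(f)^2\ell^{-d}\int_B\int_{T\setminus B}\rho(\|s-t\|)\,dt\,ds\le4\xi^2\mathsf{Lip}(f)^2\int_T\rho(\|t\|)\min\Big\{1,\frac{d\|t\|}\ell\Big\}dt .$$
This bound tends to zero as $\ell\to\infty$. For independent cubes, the classical CLT gives a normal limit with variance $\ell^{-d}\,\mathsf{var}\,S_B(f)$. By dominated convergence, this variance tends to $\sigma^2(f)$. Thus (15) holds.

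*Step 2: finitely many levels.* Let $h$ be a finite linear combination of the functions $h_u$. By (9), there are Lipschitz $f_j$ with $v(h-f_j)\to0$. The variables $S_A(f_j)/\sqrt{\nu(A)}$ therefore approximate $S_A(h)/\sqrt{\nu(A)}$ in $L^2$, uniformly in $A$.

It follows that $\sigma^2(f_j)$ converges and that $S_{W_n}(h)/\sqrt{\nu(W_n)}$ is asymptotically centred normal with the limiting variance. It also follows that $L^{-d}\,\mathsf{var}\,S_{[0,L)^d\cap T}(h)$ tends to the same number. Polarization and the Cramér–Wold device give the existence of the limit (14) and the convergence of the finite-dimensional distributions.

*Step 3: tightness.* Fix $j,\lambda,\beta$ and apply (10) to $A=W_n$. The assumptions of Proposition 1 hold for large $n$, and $\ell_0\to\infty$. Use $\ell^d\theta(\ell)\to0$ and the boundedness of $H$, and then let $\beta\to0$. We obtain
$$\limsup_{n\to\infty}\mathsf P\big(\Delta_j(W_n)>4\lambda\sqrt{\nu(W_n)}\big)\le C\lambda^{-48}\mu_j^2 .$$
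The oscillation of $S_{W_n}(h_u)$ over any interval of $\mathcal D_j$ is at most $2\Delta_j(W_n)$. Since $\mu_j\to0$, the criterion of Section 2.2 gives weak convergence.

*Step 4: continuity.* If $I,I'\in\mathcal D_j$ are adjacent, one of the functions $\pm(h_I-h_{I'})$ belongs to $\mathcal F_j$. By (9) and Lemma 3,
$$\sqrt{v(h_u-h_{u'})}\le2\mu_j^{1/24}+C\sqrt{e_j}\qquad\text{for }|u-u'|\le2^{-j}.$$
The $L^2$-semimetric of the limit is thus continuous, and hence so are its paths. ∎

If $X$ is positively or negatively associated, then $\chi_t(u,u')$ has constant sign for $t\ne0$. By monotone convergence, (14) becomes the absolutely convergent integral
$$\Gamma(u,u')=\int_T\chi_t(u,u')\,dt . \tag{16}$$
The same formula holds for all fields in Theorem 2 when $\rho(r)=O(r^{-\alpha})$ with $\alpha>2d$; see Section 5. Thus Theorem 2 contains Theorems 1 and 2 of [5].

Theorem 1 supplies uniform integrability, so the continuous mapping theorem gives the limit of the Kolmogorov–Smirnov statistic together with its moments.

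**Corollary 1.** *Under the assumptions of Theorem 2, $\sup_u|G_{W_n}(u)|$ converges in distribution to $\sup_u|G(u)|$. All moments of order $p\in(0,4)$ converge as well.*

### 3.4. Associated sequences

**Corollary 2.** *Let $(X_k)_{k\in\mathbb Z}$ be strictly stationary and positively or negatively associated, with a continuous marginal distribution function $F$. Suppose that*
$$\sum_{n\ge1}\ \sup_{k\ge n}|\mathsf{cov}(F(X_0),F(X_k))|^{1/2}<\infty .$$
*Then $n^{-1/2}\sum_{k=1}^n(\mathbb I\{X_k\le u\}-F(u))$ converges weakly in $\ell^\infty(\mathbb R)$ to a continuous centred Gaussian process with covariance $\sum_{k\in\mathbb Z}\mathsf{cov}(\mathbb I\{X_0\le u\},\mathbb I\{X_k\le u'\})$.*

*Proof.* The sequence $-F(X_k)$ has the same type of association and is uniform on $[-1,0]$. Apply Theorem 2 and (16) to it at the levels $-F(u)$. ∎

### 3.5. Shot noise random fields

Let $X(t)=\sum_i\xi_ig(t-x_i)$, where $\{x_i\}$ is a homogeneous Poisson process in $\mathbb R^d$. The marks $\xi_i\ge0$ are i.i.d., square-integrable and independent of $\{x_i\}$.

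**Corollary 3.** *Suppose that $X(0)$ has a bounded density and that $0\le g(t)\le\rho(\|t\|)$, where $\rho$ is non-increasing and satisfies* (1). *Then the conclusions of Theorems 1 and 2 hold, with covariance* (16).

*Proof.* The field is strictly stationary and associated ([4], Theorem 1.3.8). Its covariance is a constant multiple of
$$\int g(s)g(s+t)\,ds\le2\rho(\|t\|/2)\int g(s)\,ds,$$
and this majorant satisfies (1). ∎

## 4. Sharpness of the covariance condition

**Theorem 3.** *Let $\rho:[0,\infty)\to[0,\infty)$ be non-increasing and violate* (1). *There is an associated field $X$ on $T$ that satisfies* (A$_\rho$), *has a uniform marginal distribution, and is such that*
$$|G_{W_n}(0)|\to\infty\quad\text{in probability}$$
*for every regularly growing sequence $W_n$. On $\mathbb R^d$, its paths and covariance function are continuous.*

*Proof.* The function $\rho$ is everywhere positive. Since $X$ can be multiplied by a positive constant, we may assume $\rho(0)=1$, and it is enough to bound the covariance by a multiple of $\rho$.

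*Scales.* For $k\ge1$, put
$$r_k=\sup\{r:\rho(r)>16^{-k}\}\in[0,\infty],\qquad a_k=\max\{1,\min\{r_k,4^k\}\}.$$
We have $\sqrt{\rho(r)}\le4\sum_k4^{-k}\mathbb I\{r\le r_k\}$, so $\sum_k4^{-k}r_k^d=\infty$. Either $a_k=4^k$ infinitely often, or all $r_k$ are finite and $a_k\ge r_k$ for large $k$. In both cases
$$\sum_{k\ge1}4^{-k}a_k^d=\infty . \tag{17}$$

*Construction.* Let $Z_0,Z_1,\dots$ be independent continuous centred stationary Gaussian fields on $\mathbb R^d$ with covariance $\prod_i(1-|t_i|)_+$. Let $\Phi$ be the standard normal distribution function, and set
$$\eta_k(t)=2\Phi(Z_k(t/a_k))-1,\qquad k\ge1.$$
The field $\eta_k$ is centred and has covariance $b(t/a_k)$. Here $b$ is continuous and non-negative, $b(0)=1/3$, and $b(t)=0$ for $\|t\|\ge1$.

Put $q_k(x)=\frac14\min\{2^{-k-1},(2^{-k}-|x|)_+\}$. The derivatives of these functions are bounded by $1/4$ and are carried by the disjoint sets $\{2^{-k-1}<|x|<2^{-k}\}$. Hence, for each $\eta\in[-1,1]^{\mathbb N}$,
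$$F_\eta(x)=\frac{1+x}2-\sum_{k\ge1}\eta_kq_k(x),\qquad|x|\le1,$$
is a distribution function with density between $1/4$ and $3/4$. Define
$$X(t)=F^{-1}_{\eta(t)}\big(\Phi(Z_0(t))\big),\qquad\eta(t)=(\eta_k(t))_{k\ge1}.$$

This field is strictly stationary, bounded and continuous. The Gaussian variables $Z_k(s)$ are non-negatively correlated and hence associated [15]. Each $X(t)$ is a non-decreasing function of them, and it is the limit of the functions obtained by truncating the series in $F_\eta$. Association is preserved by non-decreasing maps and by limits in distribution [9], so $X$ is associated.

*Covariance.* Given all the fields $\eta_k$, the variable $X(t)$ has distribution function $F_{\eta(t)}$. Its unconditional law is therefore uniform on $[-1,1]$. Its conditional mean is
$$\sum_k\eta_k(t)\int q_k(x)\,dx=\frac3{16}\sum_k4^{-k}\eta_k(t).$$
For $\|t\|\ge1$, the variables $X(0)$ and $X(t)$ are conditionally independent, so
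$$\mathsf{cov}(X(0),X(t))=\frac9{256}\sum_k16^{-k}b(t/a_k).$$
A non-zero term has $a_k>\|t\|\ge1$. For such a term $r_k>\|t\|$, whence $16^{-k}<\rho(\|t\|)$. The covariance is thus at most $\rho(\|t\|)$. For $\|t\|<1$, it is at most $1\le\rho(\|t\|)/\rho(1)$.

*Divergence.* The conditional probability of $\{X(t)\ge0\}$ is $\frac12+\sum_k2^{-k-3}\eta_k(t)$. Consequently,
$$G_{W_n}(0)=\zeta_{n,0}+\sum_{k\ge1}\zeta_{n,k},\qquad\zeta_{n,k}=\frac{2^{-k-3}}{\sqrt{\nu(W_n)}}\int_{W_n}\eta_k(t)\,dt\quad(k\ge1).$$
Here $\zeta_{n,0}$ is conditionally centred, and conditional independence gives $\mathsf E\zeta_{n,0}^2\le2^d$.

The variables $\zeta_{n,k}$, $k\ge1$, are independent. The field $(1+\eta_k)/2$ is associated, has uniform marginals and has compactly supported covariance, so (15) applies to it. Thus $\zeta_{n,k}$ is asymptotically normal with variance
$$\sigma_k^2=4^{-k-3}\int_Tb(t/a_k)\,dt\ge c4^{-k}a_k^d .$$
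Let $x,y>0$ and $p\ge1$. Conditioning on $\sum_{k>p}\zeta_{n,k}$, we get
$$\limsup_n\mathsf P(|G_{W_n}(0)|\le x)\le\frac{2^d}{y^2}+\limsup_n\sup_{z\in\mathbb R}\mathsf P\Big(\Big|\sum_{k=1}^p\zeta_{n,k}-z\Big|\le x+y\Big)\le\frac{2^d}{y^2}+\frac{x+y}{(\sigma_1^2+\dots+\sigma_p^2)^{1/2}} .$$
Let $p\to\infty$, using (17), and then let $y\to\infty$. ∎

## 5. Discussion

Theorems 2 and 3 show that, for a non-increasing $\rho$, the following three statements are equivalent:

- condition (1) holds;
- the CLT at each fixed level holds for all fields satisfying (A$_\rho$);
- the functional CLT holds for all such fields.

For example, if $\rho(r)$ is of order $r^{-2d}(\log r)^{-\kappa}$ at infinity, they hold exactly when $\kappa>2$. The equivalence concerns the whole class, and particular fields may need less. For Gaussian fields, $\alpha>d$ suffices at finitely many levels [5].

It is instructive to see what an estimate involving only two values of the field provides. Let $t\ne0$, $r=\rho(\|t\|)\in(0,1/2]$ and $n\ge1$. By (7), $h_u$ is a signed sum of $n+1$ functions from the classes $\mathcal F_k$, $k<n$, plus a remainder of $L^1$-norm at most $2^{-n}$.

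For $f\in\mathcal F_k$, enclose $h_{u'}$ between two functions with Lipschitz constant $2^{n-k}$ whose integrals differ by at most $2^{k-n}$. Since $f\ge0$, (2) gives
$$|\mathsf{cov}(f(U(0)),h_{u'}(U(t)))|\le2^nr+3\cdot2^{-n}.$$
Choosing $2^n$ of order $r^{-1/2}$, we find
$$|\chi_t(u,u')|\le C\sqrt r\,\log(1/r). \tag{18}$$
This proves (16) for $\alpha>2d$.

The optimal two-variable estimate under association is the subject of [6]. We know that paper only indirectly: it is used in [8] to obtain finite-dimensional convergence for exponents below $3$. We therefore claim no novelty for (18), or for the CLT at finitely many levels when $\alpha>2d$. To our knowledge, the functional convergence throughout this range, the exact condition (1) with its converse, and Theorem 1 are new. In the logarithmic example, the bound (18) is integrable only for $\kappa>4$. Lemmas 3 and 4 avoid this loss by using the dependence between whole blocks.

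## 6. Open problems

Our proof uses a monotone majorant, and we do not know whether $\int_T|\mathsf{cov}(X(0),X(t))|^{1/2}\,dt<\infty$ alone is sufficient. It would also be useful to find the exact condition when the marginal distribution function is only Hölder continuous. Finally, a test based on Corollary 1 requires the quantiles of $\sup_u|G(u)|$. This leads to the question of whether a block bootstrap is consistent under (1).

## References

[1] Bennett, G. (1962). Probability inequalities for the sum of independent random variables. *J. Amer. Statist. Assoc.* **57** 33–45.

[2] Billingsley, P. (1968). *Convergence of Probability Measures.* New York: Wiley.

[3] Bulinski, A. and Shabanovich, E. (1998). Asymptotical behaviour for some functionals of positively and negatively dependent random fields. *Fundam. Prikl. Mat.* **4** 479–492.

[4] Bulinski, A. and Shashkin, A. (2007). *Limit Theorems for Associated Random Fields and Related Systems.* World Scientific.

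[5] Bulinski, A., Spodarev, E. and Timmermann, F. (2012). Central limit theorems for the excursion set volumes of weakly dependent random fields. *Bernoulli* **18** 100–118.

[6] Demichev, V.P. (2014). An optimal estimate for the covariance of indicator functions of associated random variables. *Theory Probab. Appl.* **58** 675–683.

[7] Demichev, V.P. (2015). Functional central limit theorem for excursion set volumes of quasi-associated random fields. *J. Math. Sci.* **204** 69–77.

[8] Demichev, V. (2015). On the invariance principle for empirical processes of associated sequences. arXiv:1509.07602.

[9] Esary, J.D., Proschan, F. and Walkup, D.W. (1967). Association of random variables, with applications. *Ann. Math. Statist.* **38** 1466–1474.

[10] Fuk, D.Kh. and Nagaev, S.V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

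[11] Kampf, J. (2016). A central limit theorem for Lebesgue integrals of random fields. arXiv:1601.00513.

[12] Louhichi, S. (2000). Weak convergence for empirical processes of associated sequences. *Ann. Inst. H. Poincaré Probab. Statist.* **36** 547–567.

[13] Meschenmoser, D. and Shashkin, A. (2011). Functional central limit theorem for the volume of excursion sets generated by associated random fields. *Statist. Probab. Lett.* **81** 642–646.

[14] Newman, C.M. (1980). Normal fluctuations and the FKG inequalities. *Comm. Math. Phys.* **74** 119–128.

[15] Pitt, L.D. (1982). Positively correlated normal variables are associated. *Ann. Probab.* **10** 496–499.

[16] Shao, Q.-M. and Yu, H. (1996). Weak convergence for weighted empirical processes of dependent sequences. *Ann. Probab.* **24** 2098–2127.

[17] Spodarev, E. (2013). Limit theorems for excursion sets of stationary random fields. arXiv:1307.6050.

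[18] van der Vaart, A.W. and Wellner, J.A. (1996). *Weak Convergence and Empirical Processes.* New York: Springer.

[19] Yu, H. (1993). A Glivenko–Cantelli lemma and weak convergence for empirical processes of associated sequences. *Probab. Theory Related Fields* **95** 357–370.
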